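# A necessary and sufficient criterion for the dynamical stability of transonic steady states of the Euler–Poisson system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which piecewise $C^1$ steady states of the one-dimensional hydrodynamic model for semiconductors, with non-sonic boundary values, are nonlinearly exponentially stable. The state may contain any finite number of shocks, of any strength, and any set of sonic points. The current, the continuous doping profile and the relaxation time $\tau\in(0,\infty]$ are arbitrary. Stability holds if and only if $(u-c)_x>-1/(4\tau)$ at every sonic point and the electric field at every shock exceeds a negative threshold given by a scalar Riccati equation. If the first condition fails, arbitrarily small perturbations cause gradient blow-up. If the field at a shock is below the threshold, the state is nonlinearly unstable.

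## 1. Introduction

We consider, on $0<x<L$,
$$
n_t+j_x=0,\qquad j_t+F(n,j)_x=nE-\alpha j,\qquad E_x=n-b(x). \tag{1.1}
$$
Here $j=nu$, $F=j^2/n+p(n)$, $\alpha=1/\tau\ge0$ and $b\in C[0,L]$. The pressure is smooth, and
$$
c(n)=\sqrt{p'(n)}>0,\qquad \Gamma(n)=\frac{(nc)'}{2c}>0 .
$$
This includes the isothermal and all polytropic laws. The boundary conditions are
$$
\begin{gathered}
j(t,0)=J>0,\qquad E(t,0)=E_l,\\
n(t,0)=n_l\ \text{ if the inlet is supersonic},\qquad n(t,L)=n_r\ \text{ if the outlet is subsonic}.
\end{gathered}\tag{1.2}
$$
For a supersonic inlet and a subsonic outlet, these are the conditions of [5, 13].

### 1.1. Previous results

Steady transonic shocks were constructed in [1, 6, 9, 14], and smooth transonic steady states in [9, 20]. Feng, Mei and Zhang [5] proved *structural* stability of both kinds for supersonic doping, that is, continuous dependence within the steady problem. Bae, Duan and Xie [2] proved structural stability of smooth accelerating flows under multidimensional perturbations.

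The global-in-time results for transonic states of (1.1) that we know of all concern a single shock and no sonic point.

* Luo, Rauch, Xie and Xin [13] take $\alpha=0$ and supersonic doping. They prove exponential stability under perturbations small in $H^{17}$, provided the field at the shock exceeds $-\delta$ for an unspecified $\delta>0$. They also give linearly unstable examples.
* Feng, Mei and Zhang [5] allow $\alpha>0$. For a negative field they construct a growing linear mode on a sufficiently short subsonic interval.
* Qu and Wang [16] treat time-periodic shocks in $C^1$. They assume $\alpha=0$, a positive field, weak electrostatic coupling and a restricted Mach number.

For the related quasi-one-dimensional nozzle equations, shock stability is due to Liu [12] and Rauch, Xie and Xin [17]. Ohnawa and Suzuki [15] recently proved stability of nozzle flows that accelerate through a sonic point.

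These works leave open the exact stability threshold for shocks of (1.1), nonlinear instability, and the dynamics near any steady state of (1.1) with a sonic point. We settle these questions together.

### 1.2. Setting

A *steady state* is a time-independent weak solution $(\bar n,J,\bar E)$ of (1.1)–(1.2) with the following properties.

* It has finitely many shocks $x_i\in(0,L)$, possibly none. They cut $[0,L]$ into closed *pieces*, and $\bar n$ is positive and $C^1$ on each piece.
* Each shock is supersonic on the left and subsonic on the right.
* The points $0$ and $L$ are not sonic.

Put
$$
c_\pm=\bar u\pm\bar c,\qquad a=\bar c^2-\bar u^2,\qquad k=c_-',\qquad \Sigma=\{x:c_-(x)=0\}.
$$
No nondegeneracy is assumed on the compact sonic set $\Sigma$. The steady momentum equation reads
$$
\bar E=a\,\bar n'/\bar n+\alpha\bar u. \tag{1.3}
$$
In particular, $\bar n$ is $C^2$ on each piece away from $\Sigma$.

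A *cell* is a maximal open subsonic interval $(l,r)$. Its left end is the inlet, a shock or a sonic point. Its right end is the outlet or a sonic point. On each cell let $R$ be the unique nonnegative solution (Lemma 2.1) of
$$
R'=-1+\frac{\bar nR^2+\alpha\bar uR}{a},\qquad R(r-)=0. \tag{1.4}
$$
It satisfies $0<R(x)<r-x$. For each shock define
$$
\Delta_i=\bar E(x_i)+\bar n(x_i+)\,R(x_i+).
$$

A *classical solution* is a weak solution that is $C^1$ up to shock curves $x=x_i+\sigma_i(t)$. Fix smooth cutoffs $\chi_i$ that equal $1$ near $x_i$ and have disjoint supports avoiding $\Sigma\cup\{0,L\}$. Set $X(t,x)=x+\sum_i\sigma_i(t)\chi_i(x)$ and
$$
N_m(t)=|\sigma(t)|+\big\|(n,u)(t,X(t,\cdot))-(\bar n,\bar u)\big\|_{C^m},\qquad m=0,1,
$$
with norms taken piece by piece. Initial data are always *compatible*: the boundary conditions, the Hugoniot relations $[F][n]=[j]^2$, and their first time derivatives hold at $t=0$.

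We use the classical local theory [10, 11] in the following form. Compatible data with $N_0(0)$ small have a unique maximal classical solution. If its lifespan is finite and $N_0$ stays small, then $N_1$ is unbounded. This theory applies because (1.1) becomes a local hyperbolic system on adjoining $Y=E+\int_0^xb$, which solves $Y_t+uY_x=J$. The constraint $Y_x/n=1$ is carried along particle paths and across shocks.

The steady state is **stable** if for each $\varepsilon>0$ there is $\delta>0$ such that $N_1(0)\le\delta$ implies global existence and $\sup_tN_1(t)\le\varepsilon$. It is **exponentially stable** if, in addition, there are $C,\gamma>0$ such that for $N_1(0)$ small
$$
N_0(t)\le Ce^{-\gamma t}N_0(0),\qquad N_1(t)\to0\quad(t\to\infty).
$$

### 1.3. The result

**Theorem.** *A steady state is exponentially stable if and only if*
$$
\textbf{(S)}\quad (\bar u-\bar c)'>-\frac\alpha4\ \text{ at every sonic point},\qquad\quad
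\textbf{(D)}\quad \Delta_i>0\ \text{ at every shock}.
$$
*Moreover:*

1. *If (S) and (D) hold, $b$ is Lipschitz and $\bar n$ is piecewise $C^2$, then $N_1(t)\le Ce^{-\gamma t}N_1(0)$ for $N_1(0)$ small.*
2. *If (S) fails, there are smooth, compactly supported perturbations with $N_1(0)$ arbitrarily small for which $N_0$ stays small and $N_1$ blows up in finite time.*
3. *If some $\Delta_i<0$, the steady state is not stable.*

We record the main consequences.

**The sharp threshold for a shock.** In the setting of [5, 13], a shock at $x_0$ is exponentially stable exactly when $\bar E(x_0)>-\bar n(x_0+)R(x_0+)$. Thus, for every $\tau$ and every doping, it is stable if $\bar E(x_0)\ge0$ and unstable if $\bar E(x_0)\le-\bar n(x_0+)(L-x_0)$. Condition (D) holds precisely when the exit density has negative derivative with respect to the shock position (Remark 2.3). So the monotonicity on which the structural results of [5, 13] rest is, in nondegenerate form, equivalent to exponential stability.

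**Smooth transonic flows.** Let $n_*$ be the sonic density. Differentiating (1.3) at a sonic point gives
$$
k^2+\tfrac\alpha2k=\Gamma(n_*)\,(n_*-b). \tag{1.5}
$$
If the doping is supersonic, $b<n_*$, one root is positive and the other is below $-\alpha/2$. Hence, of the two smooth transonic solutions in [5, 20], the accelerating one is exponentially stable for every $\tau$. The decelerating one, although structurally stable, is dynamically unstable for every $\tau$.

**Stable shock-free deceleration.** If $\alpha>0$, condition (S) allows smooth passage from supersonic to subsonic flow. Indeed, when $0<16\Gamma(n_*)(b-n_*)<\alpha^2$, both roots of (1.5) are negative and exactly one satisfies (S). For explicit examples take $\bar n(x)=f(x/L)$, with $f$ any smooth positive function that is non-sonic at $0$ and $1$. Define $\bar E$ by (1.3) and put $b=\bar n-\bar E'$. For large $L$ we have $b>0$ and (S) holds.

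The theorem also covers the subsonic–supersonic–shock–subsonic pattern seen in diode simulations [7]. It concerns the conditions (1.2), and we do not treat voltage-controlled devices. Part 2 makes no claim about weak solutions after the blow-up.

**Method.** Section 2 shows that every eigenvalue in the closed right half-plane is real and is detected by a Riccati equation. Sections 3–5 pass from the spectrum to the nonlinear problem by estimates that involve no derivative of the perturbation. Derivatives are treated separately in Section 6.

The unknown $E-\bar E$ is taken from [13]. The phase $\theta$ of Section 2 is the static time change of acoustic geometry [19]. Section 3 follows the idea of high-frequency damping estimates [4, 18]; see also [3] on sonic points of scalar laws. Section 5 adapts Beurling's argument on the spectrum of bounded functions, and Section 6 uses Lax's integrating factor [8].

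## 2. The spectrum

For a classical solution, $V=E-\bar E$ satisfies $V_x=n-\bar n$ and $V_t=J-j$. Since $nE=(E^2/2)_x+bE$, we have, in distributions on all of $(0,L)$,
$$
V_{tt}+\alpha V_t+bV=\partial_x\Phi^{\rm nl},\qquad 
\Phi^{\rm nl}=F(n,j)-F(\bar n,J)-\tfrac12(E^2-\bar E^2). \tag{2.1}
$$

*In Sections 2 and 3 we drop the bars: all coefficients belong to the steady state.* The linear part of $\Phi^{\rm nl}$ is
$$
\Phi[V]=aV_x-2uV_t-EV .
$$
A *linear solution* is a smooth map $t\mapsto V(t,\cdot)$ from $\mathbb R$ into the complex functions that are Lipschitz on each piece, such that:

* $\Phi[V]$ agrees a.e. with a Lipschitz function on all of $[0,L]$, and $V_{tt}+\alpha V_t+bV=\Phi[V]_x$;
* $V(t,0)=0$, and $V_x=0$ at each endpoint where (1.2) prescribes $n$.

The function $V$ may jump at the shocks. We call $\lambda$ an *eigenvalue* if there is a nonzero linear solution $e^{\lambda t}U(x)$. In that case
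$$
\Phi:=aU'-(2\lambda u+E)U,\qquad \Phi'=(\lambda^2+\alpha\lambda+b)U. \tag{2.2}
$$
Much of the proof needs only the following consequence of (S):
$$
k>-\alpha/2\quad\text{on }\Sigma. \tag{A}
$$

**Lemma 2.1.** *Let $(l,r)$ be a cell and $\lambda\ge0$. There is a unique bounded nonnegative solution $R_\lambda$ of*
$$
R'=-1+\frac{nR^2+\alpha uR-\lambda(\lambda+\alpha)c^2/n}{a}, \tag{2.3}
$$
*subject to $R(L)=\lambda u(L)/n(L)$ if $r=L$. It is continuous and nondecreasing in $\lambda$, and $0<R_0<r-x$.*

*Proof.* Solve backward from $L$ if $r=L$. Otherwise solve backward from $R(r')=0$ with $r'<r$. We have $R'<0$ where $R=0$. We have $R'\ge-1$ where $R\ge C_\lambda:=\sqrt{\lambda(\lambda+\alpha)}\max(c/n)$. Hence $0\le R\le C_\lambda+r-x$. For sonic $r$, letting $r'\to r$ along a subsequence gives existence.

If $r$ is sonic, the difference $D$ of two bounded nonnegative solutions satisfies $|D|'\ge nD^2/a$. Since $\int^r dx/a=\infty$, this forces $D=0$. Monotonicity in $\lambda$ follows by comparison, and continuity follows from uniqueness and compactness. The strict bounds on $R_0$ follow from the equation. ∎

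Put $H=E+\lambda u+nR_\lambda$, and let $\Delta_i(\lambda)=H(x_i+)$. Then $\Delta_i(\lambda)$ is continuous and strictly increasing, tends to $+\infty$, and $\Delta_i(0)=\Delta_i$. From (1.3) and (2.3),
$$
H'=H(H-E-2\lambda u)/a-(\lambda^2+\alpha\lambda+b).
$$
Let $\psi>0$ solve $a\psi'=-H\psi$ on the cell. It follows that
$$
(a\psi')'+(2\lambda u+E)\psi'=(\lambda^2+\alpha\lambda+b)\psi, \tag{2.4}
$$
and that, for every solution of (2.2),
$$
\psi\,(\Phi+HU)=\psi\,\big(aU'+(nR_\lambda-\lambda u)U\big)\quad\text{is constant on the cell.} \tag{2.5}
$$
Also $(\log n\psi)'=-((\lambda+\alpha)u+nR_\lambda)/a\le0$. So $\psi'$ is integrable near $r$, and $\psi(r-)=0$ if $r$ is sonic and $\lambda>0$. In every case
$$
\psi\,(nR_\lambda-\lambda u)\to0\qquad(x\to r). \tag{2.6}
$$

**Proposition 2.2.** *Assume (A). If $\lambda$ is an eigenvalue with $\operatorname{Re}\lambda\ge0$, then $\lambda$ is real and $\Delta_i(\lambda)=0$ for some $i$.*

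*Proof.* Write $\mu=\lambda+\alpha/2=\xi+i\omega$ and $v=U'$. On each piece, away from $\Sigma$,
$$
(av)'=(2\lambda u+E)v+(\lambda^2+\alpha\lambda+2\lambda u'+n)U. \tag{2.7}
$$
Since $a=-c_+c_-$, this has the form
$$
c_-v'+fv=O(|U|),\qquad f=(2\lambda u+E-a')/c_+ . \tag{2.8}
$$
The function $f$ is continuous and equals $\mu+k$ on $\Sigma$. By (A), $\operatorname{Re}f$ has a positive lower bound near $\Sigma$.

*Step 1: uniqueness at sonic points.* Let $K=[y_1,y_2]$ be a short interval with $c_-(y_1)\le0\le c_-(y_2)$. Suppose it contains a sonic point at which $U=0$. We claim that $U=0$ on $K$.

Backward trajectories of $\dot x=c_-(x)$ starting in $K\setminus\Sigma$ stay there for all time. Integrating (2.8) along them, and using that $v$ is bounded, gives $|v|\le C\sup_K|U|$ on $K\setminus\Sigma$.

If $\Sigma$ has positive measure, then $k$ vanishes somewhere on it, so $\alpha>0$ and $\mu\neq0$. On $\Sigma$ we have $\Phi=-2\mu c(n_*)U$. Differentiating at density points and using (2.2) gives $|v|\le C|U|$ a.e. on $\Sigma$.

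Thus $\sup_K|U|\le C|K|\sup_K|U|$, which proves the claim.

*Step 2: reduction to one cell.* Let $l$ be the left end of the support of $U$. By ODE uniqueness, $l$ is a subsonic inlet, a shock or a sonic point. In the last case, Step 1 shows that $c_-<0$ immediately to the right of $l$. So $l$ is the left end of a cell $(l,r)$ on which $U\not\equiv0$. If $l$ is a shock, then $\Phi(l)=0$. Otherwise $U(l)=0$.

On this cell let $\theta'=u/a$ and $Z=e^{-\mu\theta}U$. Using (1.3), equation (2.7) becomes
$$
(auZ')'=u\Big(\frac{\mu^2c^2}{a}+n-\alpha u'-\frac{\alpha^2}4\Big)Z. \tag{2.9}
$$

*Step 3: if $l$ is sonic, then $Z\to0$ and $aZ'\to0$ at $l$.* Here $k=k(l)\le0$, so $\xi\ge\xi+k>0$. Also $\theta\to-\infty$ at $l$. Let $v^*(x)=\sup_{(l,x]}|v|$, so that $|U|\le(x-l)v^*$. By (2.8),
$$
dv/d\theta=(2(\mu+k)+o(1))\,v+o(1)\,v^* .
$$
Fix a small $\varepsilon>0$. Near $l$, wherever $|v|>v^*/2$, we have $d|v|/d\theta\ge(2(\xi+k)-\varepsilon)|v|$. The inequality $|v|>v^*/2$ therefore persists to the right, up to a fixed point of the cell. So $|v|\le Ce^{(2(\xi+k)-\varepsilon)\theta}$ at all such points. By its definition, $v^*$ obeys the same bound with $2C$ in place of $C$.

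Next, $d\log a/d\theta=a'/u\to-2k$ and $dU/d\theta=av/u$. Hence $|U|+|aU'|=O(e^{(2\xi-2\varepsilon)\theta})$. Taking $\varepsilon<\xi/2$ proves the assertion.

*Step 4: $\lambda$ is real.* Otherwise, after conjugation, $\omega>0$. Put $G=\operatorname{Im}(auZ'\overline Z)$. By (2.9),
$$
G'=2\xi\omega\,\frac{uc^2}{a}|Z|^2\ge0,\qquad 
G=ue^{-2\xi\theta}\operatorname{Im}(aU'\overline U)-\omega u^2|Z|^2 .
$$
If $l$ is a shock, then $aU'=(2\lambda u+E)U$ there, so $G(l+)=\omega u^2|Z|^2\ge0$. Otherwise $G(l+)=0$.

At $r$ we have $aU'\to0$, and $e^{-2\xi\theta}$ stays bounded. So $G+\omega u^2|Z|^2\to0$. Therefore $G\equiv0$ and $Z(r-)=0$.

If $\xi>0$, this gives $Z\equiv0$. If $\xi=0$, it gives $U(r)=0$. Then $U\equiv0$ on the cell, by Step 1 if $r$ is sonic and by $U'(L)=0$ otherwise. Both conclusions contradict Step 2.

*Step 5.* Now $\lambda\ge0$. By (2.6) and $aU'\to0$ at $r$, the constant in (2.5) is zero. Thus $aZ'=-(nR_\lambda+\alpha u/2)Z$, so $|Z|$ is nonincreasing and cannot tend to zero at $l$. Hence $l$ is a shock $x_i$ and $U(l+)\ne0$. Finally, $0=(\Phi+HU)(l+)=\Delta_i(\lambda)U(l+)$. ∎

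**Remark 2.3.** Consider a supersonic inflow, a single shock at $x_0$, and subsonic flow on $(x_0,L]$. Move the shock while keeping the inlet data fixed. Let $U$ be the derivative of the downstream field with respect to the shock position. It solves (2.2) with $\lambda=0$. The jump conditions give $U(x_0+)=-[n]<0$ and $\Phi(x_0+)=0$. By (2.5),
$$
\psi(L)a(L)U'(L)=-\psi(x_0)\,[n]\,H(x_0+).
$$
Since $U'(L)$ is the derivative of the exit density, that derivative is negative exactly when (D) holds.

## 3. A transport estimate

Let $\rho_\pm=u\pm\int^n c(s)\,ds/s$ be the Riemann invariants. Then $\partial(u\pm c)/\partial\rho_\pm=\Gamma$ and $\partial(u\pm c)/\partial\rho_\mp=1-\Gamma$. Put $A(n)=\sqrt{c(n)/n}$. For the steady state, direct differentiation gives
$$
\rho_\pm'=-c_\mp\frac{n'}n,\qquad \Gamma\rho_-'=k\ \text{ on }\Sigma,\qquad 
c_\pm\Big(\log\frac A{|c_\pm|}\Big)'=-\Gamma\rho_\pm'\ \text{ off }\Sigma. \tag{3.1}
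$$
A variation $w_\pm$ of $\rho_\pm$ produces
$$
\delta n=\tfrac n{2c}(w_+-w_-),\quad \delta j=\tfrac n{2c}(c_+w_+-c_-w_-),\quad \delta F=\tfrac n{2c}(c_+^2w_+-c_-^2w_-). \tag{3.2}
$$
Let $\mathcal Bw$ be the vector consisting of $\delta j(0)$, of $\delta n$ at the endpoints where $n$ is prescribed, and of the jumps $[\delta F]$ at the shocks. At the ends of the pieces, $\mathcal Bw=0$ determines the entering components of $w$ from the leaving ones. We write $\|\cdot\|$ for the $L^\infty(0,L)$ norm.

**Lemma 3.1.** *Let $m\in\{1,2\}$ and $\kappa\ge0$, with $\kappa+mk>0$ on $\Sigma$. Put $d_\pm=\kappa+m\Gamma\rho_\pm'$. There are $\eta,\gamma,C>0$ with the following property.*

*Let $D_\pm=\partial_t+\Lambda_\pm\partial_x$, where on each piece $\Lambda_\pm$ is continuous, Lipschitz in $x$, and $|\Lambda_\pm-c_\pm|\le\eta$. Let $z_\pm$ be bounded, continuous near the ends of the pieces, and absolutely continuous along almost every characteristic. Put $\tilde z_\pm=(c_\pm/A)^{m-1}z_\pm$. If*
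$$
|D_\pm z_\pm+d_\pm z_\pm|\le\eta\|z(t)\|+g(t),\qquad |\mathcal B\tilde z|\le\eta\|z(t)\|+g(t),
$$
*then for $s\le t$*
$$
\|z(t)\|\le Ce^{-\gamma(t-s)}\|z(s)\|+C\sup_{s\le t'\le t}e^{-\gamma(t-t')}g(t').
$$

*Proof.* Write $\mathcal B\tilde z=0$ as $z_{\rm in}=\sum\varrho\,z_{\rm out}$. We construct positive weights $\pi_\pm$, of class $C^1$ on each piece, such that
$$
c_\pm\pi_\pm'+d_\pm\pi_\pm>0,\qquad \pi_{\rm in}>\sum|\varrho|\,\pi_{\rm out}. \tag{3.3}
$$
We proceed from left to right. Nothing enters a piece at a supersonic right end.

Suppose first that the piece, with left end $l$, is not entirely subsonic. Take
$$
\pi_+=K_2e^{K_1x},\qquad \pi_-=\exp\int_l^x\Big(K_1c_-+\frac{\varepsilon}{|c_-|+h}\Big).
$$
Since $d_->0$ on $\Sigma$, we can choose $K_1$ and $\varepsilon>0$ with $K_1c_++d_+>0$ and $K_1c_-^2+d_->\varepsilon$. This gives the first inequality of (3.3) for every $h>0$. A large $K_2$ gives the condition at $l$. If the piece ends at a subsonic outlet, it contains a sonic point. Then $\pi_-(L)\to\infty$ as $h\to0$, which gives the condition at $L$.

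An entirely subsonic piece must be the last one, $[l,L]$. Put $\hat\pi_\pm=(A/|c_\pm|)^m$. By (3.2), the reflection coefficients for $z_\pm/\hat\pi_\pm$ have modulus $1$ at the inlet, and modulus $|c_-|/c_+<1$ at a shock and at the outlet. Take
$$
\pi_+=K\hat\pi_+e^{\varepsilon(x-l)},\qquad \pi_-=K(1-\varepsilon)\hat\pi_-e^{-\varepsilon(x-l)}.
$$
By (3.1), $c_\pm\pi_\pm'+d_\pm\pi_\pm=(\kappa+\varepsilon|c_\pm|)\pi_\pm>0$. A small $\varepsilon$ gives the condition at $L$. A large $K$ then dominates the upstream weights at $l$. This proves (3.3).

Choose $\gamma>0$ with $c_\pm\pi_\pm'/\pi_\pm+d_\pm\ge3\gamma$. Put $f_\pm=e^{\gamma t}|z_\pm|/\pi_\pm$. Let $S$ and $G$ be the suprema of $\|f\|$ and $e^{\gamma t}g$ over the time interval. For small $\eta$,
$$
D_\pm f_\pm\le-\gamma f_\pm+C(\eta S+G),\qquad f_{\rm in}\le\vartheta S+C(\eta S+G),
$$
with a fixed $\vartheta<1$. Follow each characteristic back to time $s$ or to its entry point. This gives $S\le\max\{\|f(s)\|,\ \vartheta S+C(\eta S+G)\}$, and the lemma follows for small $\eta$. ∎

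## 4. The amplitude estimate

We restore the bars. The symbols $a,k,c_\pm,d_\pm$ still refer to the steady state, as do $\Gamma$ and $A$ when no argument is shown.

For a classical solution, define
$$
M(t,x)=\int_0^{X(t,x)}n\,dy-\int_0^x\bar n\,dy,\qquad N_*(t)=\|M(t)\|+|\sigma(t)|.
$$
The function $M$ is continuous across the shocks. We have $M_x=nX_x-\bar n$, $M_t=J-j+nX_t$ and $\sigma_i'=[j]/[n]$. Hence
$$
N_*+\|M_x\|+\|M_t\|+|\sigma'|\le CN_0. \tag{4.1}
$$
For a linear solution put $\langle V\rangle=\|V\|+\|V_t\|+\|V_x\|$.

**Proposition 4.1.** *There are $\delta,C>0$ such that every classical solution with $N_0\le\delta$ on $[s,t]$ satisfies*
$$
N_0(t)\le Ce^{C(t-s)}N_0(s). \tag{4.2}
$$
*Under (A) there is also $\gamma>0$ such that*
$$
N_0(t)\le Ce^{-\gamma(t-s)}N_0(s)+C\sup_{s\le t'\le t}e^{-\gamma(t-t')}N_*(t'), \tag{4.3}
$$
*and linear solutions satisfy (4.3) with $\langle V\rangle,\|V\|$ in place of $N_0,N_*$.*

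*Proof.* Put $w_\pm(t,x)=\rho_\pm(t,X)-\bar\rho_\pm(x)$ and $\Lambda_\pm=(u\pm c-X_t)/X_x$. Along its characteristics, $\rho_\pm$ has derivative $E-\alpha u$. Therefore
$$
D_\pm w_\pm=E(t,X)-\bar E(x)-\tfrac\alpha2(w_++w_-)-(\Lambda_\pm-c_\pm)\bar\rho_\pm'.
$$
Write $\mathcal O$ for terms bounded by $C(N_*+N_0^2)$. We have $E(t,X)-\bar E(x)=M-\int_x^Xb=\mathcal O$, and
$$
\Lambda_\pm-c_\pm=\Gamma w_\pm+(1-\Gamma)w_\mp-X_t+\mathcal O.
$$
With $d_\pm=\alpha/2+\Gamma\bar\rho_\pm'$, this gives
$$
D_\pm w_\pm+d_\pm w_\pm=-\big(\tfrac\alpha2+(1-\Gamma)\bar\rho_\pm'\big)w_\mp+\bar\rho_\pm'X_t+\mathcal O. \tag{4.4}
$$
The coupling terms are derivatives of lower-order quantities, since by (3.2)
$$
D_\pm M=\bar n\,(X_t-w_\mp)+\mathcal O,\qquad D_\pm(X-x)=X_t+\mathcal O. \tag{4.5}
$$
So the right side of (4.4) equals $e_\pm D_\pm M+f_\pm D_\pm(X-x)+\mathcal O$, where $e_\pm(x)$ and $f_\pm(x)$ are fixed functions, continuous on each piece. Approximate them within $\varepsilon$ by piecewise $C^1$ functions $\tilde e_\pm,\tilde f_\pm$, and set
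$$
z_\pm=w_\pm-\tilde e_\pm M-\tilde f_\pm(X-x).
$$
The boundary conditions and $[F]=[j]^2/[n]$ give $\mathcal Bw=O(N_0^2)$. Hence
$$
|D_\pm z_\pm+d_\pm z_\pm|+|\mathcal Bz|\le C\varepsilon N_0+C_\varepsilon(N_*+N_0^2),\qquad N_0\le C\|z\|+C_\varepsilon N_*.
$$
Choose $\varepsilon$ small, and then $\delta$. Under (A), Lemma 3.1 with $m=1$ and $\kappa=\alpha/2$ gives (4.3).

Without (A), apply the lemma to $e^{-Kt}z$ with $\kappa=\alpha/2+K$ and $K$ large. This gives (4.3) with some $\gamma\in\mathbb R$. By (4.1), $N_0(t)\le CN_0(s)+C\int_s^tN_0$ whenever $t-s\le1$. Gronwall's inequality and iteration give (4.2).

For a linear solution put $w_\pm=-(V_t+c_\mp V_x)/\bar n$. Then (4.4) and (4.5) hold with $X=x$, $M=V$, $\Lambda_\pm=c_\pm$ and $\mathcal O=O(\|V\|)$. Also $\mathcal Bw=O(\|V\|)$. The functions $\bar nc_\pm w_\pm=\Phi[V]+c_\mp V_t+\bar EV$ are Lipschitz on each piece. So these equations hold along all characteristics, except a null set of the stationary ones in $\Sigma$. The same proof applies. ∎

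## 5. From the spectrum to nonlinear decay

**Proposition 5.1.** *Assume (A), and let $\beta\ge0$. Suppose there are classical solutions on $[-T_\nu,T_\nu]$, with $T_\nu\to\infty$ and $\sup_tN_0^\nu\to0$, such that*
$$
\varepsilon_\nu:=N_0^\nu(0)>0,\qquad N_0^\nu(t)\le\varepsilon_\nu e^{\beta t+\eta_\nu|t|},\qquad \eta_\nu\to0.
$$
*Then there is an eigenvalue with real part $\beta$.*

*Proof.* *Step 1: a nonzero linear solution of size $O(e^{\beta t})$.* By (4.1), a subsequence of $(M^\nu,\sigma^\nu)/\varepsilon_\nu$ converges locally uniformly to some $(M,\sigma)$. Applying (4.3) on $[-T,0]$, with $T$ large and fixed, shows that $(M,\sigma)\ne0$.

Away from the lines $x=x_i$, the functions $V^\nu=(E^\nu-\bar E)/\varepsilon_\nu$ are locally uniformly Lipschitz and converge to
$$
V=M-\bar n\sum_i\sigma_i\chi_i.
$$
Since $[V]=-[\bar n]\sigma_i$ at $x_i$, we have $V\ne0$. Also $\langle V\rangle\le Ce^{\beta t}$ for a.e. $t$.

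The function $F(\bar n,J)$ is Lipschitz across the shocks. Hence $|\Phi^{\rm nl}|\le CN_0$ everywhere, including between $x_i$ and $x_i+\sigma_i$. Outside these layers, $\Phi^{\rm nl}=\Phi[E-\bar E]+O(N_0^2)$. Therefore $\Phi^{{\rm nl},\nu}/\varepsilon_\nu$ converges weak-$*$ to $\Phi[V]$, locally in time, and (2.1) passes to the limit.

Convolve in $t$ with a $C_c^\infty$ function, chosen so that the convolved $V$ is nonzero. By (2.1), the convolved fluxes are uniformly Lipschitz in $x$, so they converge uniformly. At an endpoint where $n$ is prescribed, the limit flux therefore equals $-2\bar uV_t-\bar EV$, which means $V_x=0$. We obtain a nonzero linear solution, again called $V$, with $\langle\partial_t^mV\rangle\le C_me^{\beta t}$ for all $m$.

*Step 2: extracting one frequency.* Choose $x$ with $V(\cdot,x)\not\equiv0$. Choose $\omega$ in the support of the Fourier transform of the bounded function $e^{-\beta t}V(t,x)$, and put $\lambda=\beta+i\omega$. Let $\varphi$ be a Schwartz function whose Fourier transform has compact support and equals $1$ near $0$. For $h>0$ set
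$$
V_h(t)=\int_{\mathbb R} h\varphi(hs)\,e^{\lambda s}\,V(t-s)\,ds .
$$
This is a nonzero linear solution. The function $e^{-\lambda t}V_h$ is bounded, with time frequencies in $[-Ch,Ch]$.

Normalize so that $\sup_te^{-\beta t}\langle V_h\rangle=1$. The linear form of (4.3), with $s\to-\infty$, gives $\sup_te^{-\beta t}\|V_h\|\ge1/C$. After a time translation and multiplication by a constant, we may keep the normalization and assume $\|V_h(0)\|\ge1/(2C)$.

By Bernstein's inequality, $\|(\partial_t^m-\lambda^m)V_h(0)\|\le Ch$ for $m=1,2$. The functions $V_h(0)$ and $\Phi[V_h](0)$ are uniformly bounded and uniformly Lipschitz, on each piece and on $[0,L]$ respectively. Along a sequence $h\to0$ they converge uniformly to some $U\ne0$ and $\Phi$. These limits satisfy (2.2) and the boundary conditions. ∎

**Proposition 5.2.** *Assume (A) and (D). There are $\delta,\gamma,C>0$ such that every classical solution with $N_0(0)\le\delta$ satisfies $N_0(t)\le Ce^{-\gamma t}N_0(0)$ throughout its lifespan.*

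*Proof.* Call $\beta\in\mathbb R$ *admissible* if, for some $\delta$ and $C\ge1$, every classical solution with $N_0\le\delta$ on $[s,t]$ satisfies $N_0(t)\le Ce^{\beta(t-s)}N_0(s)$. By (4.2), large $\beta$ are admissible. Let $\beta_*$ be the infimum of the admissible numbers. By a continuity argument, it suffices to prove $\beta_*<0$.

Suppose $\beta_*\ge0$, and fix $\varepsilon>0$. Then $\beta_*+\varepsilon$ is admissible, with constants $\delta_\varepsilon,C_\varepsilon$, while $\beta_*-\varepsilon$ is not. So there are solutions on intervals $[0,T]$ with $0<N_0\le\min(\delta_\varepsilon,\varepsilon)$ for which $e^{-(\beta_*-\varepsilon)T}N_0(T)/N_0(0)$ is arbitrarily large. This ratio is at most $C_\varepsilon e^{2\varepsilon T}$, so $T$ is arbitrarily large too. Fix such a solution with ratio at least $1$ and $\varepsilon T\ge1+4\log C_\varepsilon$.

Put $f(t)=\log N_0(t)-\beta_*t$. For $0\le t\le T$,
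$$
f(t)\le f(0)+\varepsilon T+\log C_\varepsilon\le f(T)+2\varepsilon T+\log C_\varepsilon\le f(T/2)+3\varepsilon T.
$$
Hence a maximum point $t_*$ of $f(t)-10\varepsilon|t-T/2|$ lies in $[T/5,4T/5]$. Moreover $f(t)\le f(t_*)+10\varepsilon|t-t_*|$ on $[0,T]$.

Translate $t_*$ to $0$ and let $\varepsilon\to0$. Proposition 5.1 gives an eigenvalue with real part $\beta_*\ge0$. But (D) gives $\Delta_i(\lambda)>0$ for all $\lambda\ge0$, so this contradicts Proposition 2.2. ∎

## 6. Proof of the theorem

### 6.1. A decoupled Riccati equation

Let $q_\pm=\partial_x\rho_\pm$ in the physical variables. Along the characteristics of a $C^1$ solution, $D_\pm n=-nq_\mp$ and
$$
D_\pm q_\pm=-\Gamma(n)q_\pm^2-(1-\Gamma(n))q_+q_-+n-b-\tfrac\alpha2(q_++q_-).
$$
As usual, this is justified for $C^1$ solutions by differentiating the integrated characteristic equations with respect to the starting point.

We have $nA'(n)=-(1-\Gamma(n))A(n)$. Choose $B$ with $nB'(n)=-\alpha A(n)/2$, and put $y_\pm=A(n)q_\pm+B(n)$. All terms containing $q_\mp$ cancel, leaving
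$$
D_\pm y_\pm=Q(x,n,y_\pm),\qquad Q=A(n)\big(n-b(x)-\tfrac\alpha2q-\Gamma(n)q^2\big),\quad q=\frac{y-B(n)}{A(n)}. \tag{6.1}
$$

### 6.2. Conditions (S) and (D) imply exponential stability

Proposition 5.2 controls $N_0$, so it remains to control the derivatives.

The steady functions $\bar y_\pm$ are continuous on each piece and $C^1$ off $\Sigma$. They solve $c_\pm\bar y_\pm'=Q(x,\bar n,\bar y_\pm)$ in distributions. Mollify them near $\Sigma$ and apply Friedrichs' commutator lemma in the uniform norm. For each $h>0$ this yields functions $\zeta_\pm$, of class $C^1$ on each piece and equal to $\bar y_\pm$ near its ends, with
$$
|\zeta_\pm-\bar y_\pm|+|c_\pm\zeta_\pm'-Q(x,\bar n,\bar y_\pm)|\le h.
$$
Set $z_\pm(t,x)=y_\pm(t,X)-\zeta_\pm(x)$. While these quantities are small,
$$
\|z\|\le C(N_1+h),\qquad N_1\le C(\|z\|+N_0+h). \tag{6.2}
$$
At the steady state, $-\partial_yQ$ equals $d_\pm:=\alpha/2+2\Gamma\bar\rho_\pm'$. Thus (6.1) gives, while $\|z\|\le1$,
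$$
|D_\pm z_\pm+d_\pm z_\pm|\le C\|z\|^2+Ch+\omega_h(N_0).
$$
Here $C$ does not depend on $h$. The function $\omega_h(N)$ is $C_hN$ plus a multiple of the modulus of continuity of $b$ at $CN$.

Next, differentiate the boundary conditions and the relations $[F]=[j]^2/[n]$ in time. The traces of $\rho_\pm$ have time derivatives
$$
E-\alpha u-(u\pm c-X_t)q_\pm=-c_\pm z_\pm/A+O(N_0).
$$
Hence $\mathcal B\tilde z=O(N_0)$, where $\tilde z_\pm=c_\pm z_\pm/A$.

Condition (S) is exactly the hypothesis of Lemma 3.1 for $m=2$ and $\kappa=\alpha/2$. So, as long as $\|z\|$ stays below a fixed constant independent of $h$,
$$
\|z(t)\|\le Ce^{-\gamma t}\|z(0)\|+Ch+C\sup_{0\le t'\le t}e^{-\gamma(t-t')}\omega_h(N_0(t')). \tag{6.3}
$$
Given a small $\varepsilon>0$, choose first $h$ and then $N_1(0)$ small. By (6.2), (6.3) and Proposition 5.2, a continuity argument gives $N_1\le\varepsilon$ throughout the lifespan. The solution is therefore global.

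Applying (6.3) for every small $h$ gives $\limsup_{t\to\infty}N_1\le Ch$, so $N_1\to0$. This proves exponential stability.

Under the assumptions of part 1 we may take $\zeta=\bar y$, $h=0$ and $\omega_0(N)=CN$. Then (6.3) proves part 1.

### 6.3. Failure of (S) implies blow-up

Let $x_*\in\Sigma$ with $k=k(x_*)\le-\alpha/4$. Take $\varphi\in C_c^\infty(\mathbb R)$ with $\varphi'(0)=1$. Fix $\varepsilon>0$ and use the data
$$
n(0,x)=\bar n(x),\qquad u(0,x)=\bar u(x)-\varepsilon h\,\varphi\big((x-x_*)/h\big).
$$
For small $h$ they are compatible, with $N_1(0)\le C\varepsilon$ and $N_0(0)=O(h)$. Put $\Gamma_*=\Gamma(n_*)$ and $T=3/(\Gamma_*\varepsilon)$. By (4.2), $N_0=O(h)$ on $[0,T]$ as long as the solution exists. By Gronwall's inequality, the slow characteristic issuing from $x_*$ stays within $O(h)$ of $x_*$.

Along this characteristic put
$$
P=k-\Gamma_*\frac{y_--B(n_*)}{A(n_*)},\qquad\text{so that }P(0)=\Gamma_*\varepsilon.
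$$
By (6.1) and (1.5), uniformly as $h\to0$,
$$
P'=P^2-\big(2k+\tfrac\alpha2\big)P+o(1)(1+P^2).
$$
Since $2k+\alpha/2\le0$, for small $h$ we have $P'\ge P^2/2$ whenever $P\ge\Gamma_*\varepsilon$. The lifespan is therefore at most $2/(\Gamma_*\varepsilon)<T$. As $N_0$ stays small, $N_1$ is unbounded. This proves part 2 and the necessity of (S).

### 6.4. Failure of (D)

By §6.3 we may assume (S), and hence (A). Suppose $\Delta_i\le0$. Let $\lambda\ge0$ be the zero of $\Delta_i(\cdot)$; it is positive if $\Delta_i<0$. Let $(l,r)$ be the cell with $l=x_i$, and let $\psi$ be as in (2.4). Since $H(l+)=0$, we have $\psi'(x)=O(x-l)$. Extend $\psi$ to $[0,l]$ by the constant $\psi(l)$.

Fix a nonzero $\varphi\ge0$ in $C_c^\infty(l,r)$, and take the compatible data
$$
n(0,\cdot)=\bar n,\qquad j(0,\cdot)=J+\varepsilon\varphi .
$$
The flow just left of the shock is supersonic, and $E$ is determined by the density upstream. By uniqueness, $V=E-\bar E$ therefore vanishes for $x<\min(l,l+\sigma_i)$ as long as $N_0$ is small. In particular, $\int_0^l|V|=O(N_0^2)$. Define
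$$
\ell(t)=\int_0^r\psi\,\big(V_t+(\lambda+\alpha)V\big)\,dx-2\int_l^r\bar u\psi'V\,dx+2\bar u\psi V\big|_{x=r}.
$$
Then $|\ell|\le CN_0$ and $\ell(0)=-\varepsilon\int\psi\varphi$. We claim that
$$
\ell'=\lambda\ell+O(N_0^2). \tag{6.4}
$$

To prove this, test (2.1) with $\psi$ on $[0,r]$:
$$
\frac d{dt}\int_0^r\psi(V_t+\alpha V)=-\int_0^rb\psi V+\psi\Phi^{\rm nl}\big|_r-\int_l^r\psi'\Phi^{\rm nl}.
$$
Replacing $\Phi^{\rm nl}$ by $\Phi[V]$ costs $O(N_0^2)$. Indeed, their difference is $O(N_0^2)$ outside the layer between $l$ and $l+\sigma_i$. Inside the layer it is $O(1)$, but the layer has width $O(N_0)$ and $\psi'=O(N_0)$ there.

Now integrate the term $a\psi'V_x$ by parts. Use (2.4), (2.6), $\psi'(l)=0$, and $aV_x=0$ at $r$. The right side becomes
$$
\lambda(\lambda+\alpha)\int_0^r\psi V+2\int_l^r\bar u\psi'(V_t-\lambda V)-2\bar u\psi(V_t-\lambda V)\big|_r+O(N_0^2).
$$
This is (6.4).

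It follows that these solutions cannot satisfy, along a sequence $\varepsilon\to0$, a uniform bound
$$
N_0(t)\le C\varepsilon e^{\beta t}\quad\text{for all }t\ge0,\qquad\text{with }\beta<\lambda/2, \tag{6.5}
$$
while remaining small. Otherwise $e^{-\lambda t}\ell(t)\to0$, and (6.4) would give
$$
\varepsilon\int\psi\varphi=|\ell(0)|\le C\int_0^\infty e^{-\lambda t}N_0^2\,dt\le C\varepsilon^2,
$$
which is false for small $\varepsilon$. Exponential stability would give (6.5) with $\beta<0$. So (D) is necessary.

Finally, let $\Delta_i<0$, so that $\lambda>0$, and suppose the steady state is stable. The above solutions are then global, and $\sup_tN_0\to0$ as $\varepsilon\to0$. By Proposition 2.2 there are only finitely many eigenvalues in the closed right half-plane. Choose $\beta\in(0,\lambda/2)$ that is not the real part of any of them.

Let $t_\varepsilon$ maximize $e^{-\beta t}N_0(t)$ on $[0,\infty)$. If $t_\varepsilon\to\infty$ along a sequence $\varepsilon\to0$, translating $t_\varepsilon$ to $0$ contradicts Proposition 5.1. So $t_\varepsilon$ stays bounded, and (4.2) yields (6.5), which is impossible. This proves part 3 and completes the proof of the theorem. ∎
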